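# Spin-zero particles with few-component wave functions must be bosons

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Peshkin proved that identical spin-zero particles are bosons if their wave function is a continuous, one-component function of the unordered positions. Two particles are known to escape that conclusion when a few more components are allowed. Here I show, without using rotation, that $N$ particles must still be bosons if there are at most $\log_2N$ components. No fixed number of components can therefore describe fermions for all $N$. I then assume that rotation mixes the components by constant matrices, and show that up to $2\lfloor N/2\rfloor$ components allow only bosons. In that case the least number of components for fermions is found exactly for even $N$, and to within one for odd $N$.

## I. INTRODUCTION

Peshkin [1,2] has proved that identical spin-zero particles must be bosons if their wave function depends continuously on the unordered positions and has a single component. The last condition is essential to his proof. Berry and Robbins [4,5], building on Leinaas and Myrheim [3], described two spin-zero fermions by multiplying an antisymmetric wave function by the unit vector along $\mathbf r_1-\mathbf r_2$. The product depends only on the unordered pair, and Ref.[1] rejects it because it is a three-component vector. Later treatments [6,7] describe fermions by a line bundle, of which that example is a realization.

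Here I allow $k$ complex components and $N\ge2$ particles, and prove three statements under the assumptions of Section II.

**(A)** If $k\le\log_2N$, the particles are bosons. Rotation is not used.

**(B)** If the values of the components are unconstrained, the same is true for $k\le N/2$. When $N$ is a power of two, unconstrained fermion wave functions exist precisely when $N$ divides $k$.

**(C)** If rotation mixes the components by constant matrices, the particles are bosons for $k\le2\lfloor N/2\rfloor$. The least $k$ that allows fermions is then $4\lfloor N/4\rfloor+4$ for even $N\ge4$, and is $N$ or $N+1$ for odd $N$.

Peshkin's theorem is the case $k=1$ of (A). The three-component example cannot be extended to eight particles, and with its law of rotation it cannot be extended to four.

The same counting problem has arisen in computation, where a fermion wave function is written as a sum of fixed antisymmetric functions with symmetric coefficients. Ye et al. [8] showed that $3N+1$ real terms suffice. Fu [9] asked for the least number of antisymmetric functions that vanish together only when particles coincide. Carleo and Rossi [10] showed that two terms suffice for approximation in the Sobolev norm $H^2$. I know of no earlier lower bound in Fu's problem that grows with $N$. Statement (A) supplies one.

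The proof of (A) uses complex $K$-theory. The closest result I know is that of Cohen et al. [11] on the order of the permutation bundle over configuration space. The power of two in that order does not grow with $N$, whereas for the fermion line bundle it will be seen to grow. The idea that a commutative product turns torsion of one order into torsion of higher order comes from Browder [12].

## II. ASSUMPTIONS

Let $F_N$ be the space of labeled configurations $X=(\mathbf r_1,\dots,\mathbf r_N)$ of distinct points in three dimensions, and $Q_N$ the space of unordered ones. Nothing is assumed about coincident points.

I assume that the wave function $\Psi$ is a continuous, single-valued function from $Q_N$ to $\mathbb C^k$. As in Refs.[4,5], its allowed values at each configuration may be confined to a subspace, of dimension $\nu\ge1$, that varies with the configuration. I call it unconstrained if $\nu=k$.

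In a small region of $Q_N$ the particles can be told apart by their positions, and there the theory should be the ordinary one. I therefore assume that the allowed subspace locally has a continuous orthonormal basis, singled out up to a constant unitary matrix, in which the coefficients of $\Psi$ obey the usual Schrödinger equation. This is the flat connection of Ref.[3].

The space $F_N$ is simply connected, because the coincidences have codimension three. The local bases therefore continue to a $k\times\nu$ matrix $U(X)$ with orthonormal columns, continuous on all of $F_N$. Relabeling by a permutation $\sigma$ changes the basis by a constant matrix, so

$$U(\sigma X)=U(X)\rho(\sigma)^{-1},\tag{1}$$

where $\rho$ is a unitary representation of the permutation group. Writing $\Psi=U\psi$ gives the conventional wave function, with $\psi(\sigma X)=\rho(\sigma)\psi(X)$. Conversely, any such $U$ defines a theory of the assumed kind.

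The particles are bosons if $\rho(\sigma)=1$ and fermions if $\rho(\sigma)=\operatorname{sgn}\sigma$. Otherwise the symmetry is mixed. If $\rho$ contains the sign representation, a constant combination of the columns of $U$ is a continuous function $\eta:F_N\to\mathbb C^k$ with

$$\eta(\sigma X)=(\operatorname{sgn}\sigma)\,\eta(X),\qquad\eta(X)\ne0\ \text{ for all }X.\tag{2}$$

Any such $\eta$, once normalized, is itself a $U$ for fermions.

Only in Sections VI and VII do I add the assumption that, for every rotation $R$,

$$U(RX)=D(R)\,U(X),\tag{3}$$

where $D$ is a unitary representation of $SU(2)$ on $\mathbb C^k$. This says that $D$ mixes the components of $\Psi$ while $\psi$ remains a scalar, as it should for spin zero. I do not assume that $D$ is single-valued.

## III. THE UNORDERED CONFIGURATIONS

The space $Q_N$ is homotopy equivalent to a finite complex of dimension $2N-2$ [13]. For such a space $Y$, let $K(Y)$ be the ring of formal differences of complex vector bundles. Its elements of rank zero form the reduced group $\tilde K(Y)$ and are nilpotent [14].

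Let $L$ be the line bundle over $Q_N$ whose sections are the antisymmetric functions on $F_N$. Since $L^2=1$,

$$(1-L)^k=2^{k-1}(1-L).\tag{4}$$

Let $M_q$ be a circle with a disk attached by a map of degree $q$, so that $\tilde K(M_q)=H^2(M_q;\mathbb Z)=\mathbb Z_q$. The space $Q_2$ is equivalent to the projective plane $M_2$, and there $L$ is not trivial. Indeed, a nowhere vanishing odd function on the sphere would have odd winding number around the equator, although the equator bounds a hemisphere. This is the content of Peshkin's continuity argument. Line bundles are classified by $H^2$, so

$$L-1\ \text{ generates }\ \tilde K(Q_2)=\mathbb Z_2.\tag{5}$$

To go beyond two particles I use the commutative ring spectrum $\mathbf K$ that represents $K$-theory [15]. For a finite based complex or finite spectrum $A$, let $\{A,Y\}$ be the abelian group of homotopy classes of stable maps $A\to\mathbf K\wedge Y_+$. Here $Y_+$ is $Y$ with a separate base point. Each $\xi\in\{A,Y\}$ induces an additive map $\xi^*:K(Y)\to\tilde K(A)$, naturally in $A$ and $Y$. Three standard properties are needed.

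(i) There is a product $\xi\times\xi\in\{A\wedge A,Y\times Y\}$, with $(\xi\times\xi)^*(x\times x')=\xi^*x\times\xi^*x'$. Interchanging the two copies of $A$ has the same effect on it as interchanging the two copies of $Y$.

(ii) If $\xi\circ g=0$ for a stable map $g:A'\to A$, then $\xi$ extends to the mapping cone of $g$.

(iii) Every additive map $K(Y)\to\mathbb Z_q$ equals $\xi^*$ for some $\xi\in\{M_q,Y\}$.

The last is a case of the universal coefficient theorem. The group $\{M_q,Y\}$ is the even $K$-homology of $Y$ with coefficients $\mathbb Z_q$. With coefficients $\mathbb Q/\mathbb Z$, pairing identifies $K$-homology with $\operatorname{Hom}(K^*(Y),\mathbb Q/\mathbb Z)$, since both are homology theories and they agree on a point. The coefficient sequence then shows that every element annihilated by $q$ comes from coefficients $\mathbb Z_q$.

## IV. EXCHANGE OF TWO CLUSTERS

Suppose that for some $n$, and some power of two $q\ge2$, there is an additive map

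$$\phi:K(Q_n)\to\mathbb Z_q,\qquad\phi(1)=0,\qquad\phi(L)\ \text{odd}.\tag{6}$$

Eq.(5) provides one for $n=q=2$. I will show that there is then such a map for $2n$ and $2q$.

Fix a homeomorphism of space onto the open unit ball. Given two configurations of $n$ points, compress each into that ball and translate them by $2\mathbf e$ and $-2\mathbf e$, where $\mathbf e$ is a unit vector. This is the usual product of configurations [16],

$$\mu:Q_n\times Q_n\to Q_{2n},\qquad\mu^*L=L\times L.\tag{7}$$

Moving $\mathbf e$ along a semicircle to $-\mathbf e$ exchanges the clusters without a collision. Hence interchanging the arguments of $\mu$ gives a homotopic map.

Write $M=M_q$, and use (iii) to choose $\xi$ with $\xi^*=\phi$. Let $\Phi\in\{M\wedge M,Q_{2n}\}$ be $\xi\times\xi$ followed by $\mu$. Then

$$\Phi^*(L-1)=\phi(L)\times\phi(L).\tag{8}$$

Let $\tau$ interchange the factors of $M\wedge M$. Property (i) and the exchange of clusters give $\Phi\circ(1-\tau)=0$. By (ii), $\Phi$ has an extension $\bar\Phi$ to the mapping cone $C$ of $1-\tau$.

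I next compute $\tilde K(C)$. The reduced cellular chains of $M$ have generators $e$ and $f$, of dimensions one and two, with $\partial f=qe$. In $M\wedge M$,

$$\partial(ff)=q(ef+fe),\qquad\partial(fe)=-\partial(ef)=q\,ee.\tag{9}$$

The map $\tau$ fixes $ff$, interchanges $ef$ and $fe$, and reverses the sign of $ee$. For each cell $x$, the cone has an additional cell $x'$ of one higher dimension, with $\partial x'=(1-\tau)x-(\partial x)'$. Thus

$$\partial(ee)'=2\,ee,\qquad\partial(fe)'=-\partial(ef)'=fe-ef-q\,(ee)'.\tag{10}$$

The three-dimensional cycles of $C$ have the basis

$$u=ef+fe,\qquad v=fe-\tfrac q2\,(ee)',\tag{11}$$

and the boundaries are generated by $qu$ and $2v-u$. Therefore $H_3(C)=\mathbb Z_{2q}$, generated by $v$. The group $H_3(M\wedge M)=\mathbb Z_q$, generated by $u$, injects into it.

Both complexes have finite reduced homology, and their cells lie in dimensions two through five. Their only even reduced cohomology is consequently $H^4=\operatorname{Ext}(H_3,\mathbb Z)$. No differential of the Atiyah-Hirzebruch spectral sequence can enter or leave that group, so it is naturally equal to $\tilde K$. Applying $\operatorname{Ext}$ to the injection just found shows that the restriction

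$$\tilde K(C)=\mathbb Z_{2q}\longrightarrow\tilde K(M\wedge M)=\mathbb Z_q\tag{12}$$

is onto.

The group on the right is generated by the class of the top cell, which is the product of two generators of $\tilde K(M)$. Hence Eq.(8) is a generator. Since $q$ is even, its preimage $\bar\Phi^*(L-1)$ is odd. The map $x\mapsto\bar\Phi^*(x-\operatorname{rank}x)$ then satisfies Eq.(6) for $2n$ and $2q$.

By induction, Eq.(6) holds with $n=q$ equal to any power of two. For general $N$, take the largest such $n\le N$. Compressing $n$ points into the unit ball and adding $N-n$ fixed points outside it gives a map $Q_n\to Q_N$ that pulls $L$ back to $L$. Therefore, for an integer $w$,

$$w(L-1)=0\ \text{ in }K(Q_N)\quad\text{only if}\quad2^{\lfloor\log_2N\rfloor}\text{ divides }w.\tag{13}$$

## V. CONTINUITY AND THE ELIMINATION OF FERMIONS AND MIXED SYMMETRIES

A function obeying Eq.(2) is a nowhere vanishing section of the sum $E$ of $k$ copies of $L$. Exterior multiplication by it makes the sequence of bundles $\Lambda^iE$ exact, so

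$$0=\sum_i(-1)^i\Lambda^iE=(1-L)^k=2^{k-1}(1-L).\tag{14}$$

By Eq.(13), that requires

$$k\ge\lfloor\log_2N\rfloor+1.\tag{15}$$

Now consider a general $\rho$. An irreducible representation of the permutation group is the identity, the sign, or of dimension at least $N-1$, with one exception [17]. For $N=4$ there is one of dimension two, in which every odd permutation has the eigenvalues $1$ and $-1$.

In both (A) and (B), $\nu\le k\le N/2$. The exception could occur only with $\nu=k=2$. Then $\det U$ would be a one-component solution of Eq.(2), contrary to Eq.(15). Hence $\rho$ is a sum of copies of the identity and of some number $w$ of copies of the sign.

If $k\le\log_2N$, Eq.(15) gives $w=0$. If instead $\nu=k$, then $U$ identifies a bundle of class $(k-w)+wL$ with the trivial bundle, so $w(L-1)=0$. Since $w\le N/2<2^{\lfloor\log_2N\rfloor}$, Eq.(13) again gives $w=0$. In both cases the particles are bosons. This proves (A) and the first part of (B).

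For the rest of (B), let $N$ be a power of two. The same argument shows that unconstrained fermions require $N$ to divide $k$. For the converse I show by induction that $N(L-1)=0$, starting from Eq.(5).

Suppose that $ny=0$, where $y=L-1$ on $Q_n$ and $n\ge2$ is a power of two. Let $Q'$ be the space of $2n$ points divided into two unlabeled sets of $n$. It covers $Q_{2n}$ with the odd degree $\frac12\binom{2n}n$. Tensoring the fibers of a bundle over the two sets defines Atiyah's square $P:K(Q_n)\to K(Q')$ [18]. It satisfies $P(x+x')=P(x)+P(x')+T(x,x')$, where $T$ is additive in each argument. Interchanging the two sets is an even permutation, so $L$ pulls back to $P(L)$. On $Q'$, therefore,

$$L-1=P(y)+T(1,y),\qquad0=P(ny)=nP(y)+\tfrac12n(n-1)T(y,y).\tag{16}$$

Doubling the second equation gives $2nP(y)=0$, and the first then gives $2n(L-1)=0$ on $Q'$. Taking the direct image, $2n(L-1)$ is annihilated on $Q_{2n}$ by a bundle of odd rank. By nilpotence it is annihilated by an odd integer, and by nilpotence and Eq.(4) it is also annihilated by a power of two. Hence it vanishes, which completes the induction.

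Thus $E$ is stably trivial when $N$ divides $k$. A stably trivial complex bundle of rank $k$ over a complex of dimension at most $2k$ is trivial [19]. A unitary trivialization of $E$ is the required $U$, and (B) is proved.

For constrained wave functions, $k=N$ always allows fermions. That follows from the dimension of the complex in Ref.[13], but it can be made explicit by sorting the points into horizontal layers, as Fox and Neuwirth did [20]. Put $\zeta_i=x_i+\mathrm{i}y_i$. Cut the list $1,\dots,N$ into $j$ consecutive nonempty blocks $B_1,\dots,B_j$, and form

$$\prod_{a=1}^{j-1}\max\Big(0,\ \min_{i\in B_{a+1}}z_i-\max_{i\in B_a}z_i\Big)\ \prod_{a=1}^{j}\ \prod_{\substack{i<l\\ i,l\in B_a}}(\zeta_l-\zeta_i).\tag{17}$$

Let $\eta_j$ be this function antisymmetrized and summed over all cuts into $j$ blocks. If $X$ has exactly $j$ distinct heights, the only surviving terms are those whose blocks are the layers in ascending order. Those terms are equal and nonzero. Therefore $(\eta_1,\dots,\eta_N)$ obeys Eq.(2).

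## VI. ROTATION AND THE ELIMINATION OF SMALL MULTIPLETS

Now assume Eq.(3), and decompose $D$ into multiplets $V_j$ of dimension $2j+1$. A rotation through $2\pi$ shows that $U$ has no part in the multiplets of half-integer $j$, so those may be discarded. If a rotation permutes the points, $RX=\sigma X$, Eqs.(1) and (3) give

$$D(R)U(X)=U(X)\rho(\sigma)^{-1}.\tag{18}$$

Put $s=\lfloor N/2\rfloor$. Place $2s$ points at equal intervals on a circle about the $z$ axis, with the remaining point, if any, at its center. Rotation through $\pi/s$ produces an odd permutation. If $\rho$ contains the sign or the exceptional representation for $N=4$, then $D(R)$ must have the eigenvalue $-1$. That requires a magnetic quantum number with $|m|\ge s$, so

$$j_{\max}\ge s,\qquad k\ge2s+1.\tag{19}$$

Any other nontrivial $\rho$ has $\nu\ge N-1$. With all points on the $z$ axis, the columns of $U$ are $\nu$ independent vectors with $m=0$, so there are at least $\nu$ multiplets. They are not all scalars, because a half turn can exchange two points while the rest lie on its axis. Hence $k\ge\nu+2\ge2s+1$. Only bosons remain for $k\le2s$.

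For fermions with even $N\ge4$ more can be said. A half turn about a horizontal axis multiplies the $m=0$ vector of $V_j$ by $(-1)^j$.

Suppose $j_{\max}=s$, and take a horizontal regular polygon of $N-1$ points with one more at its center, the origin. Its cyclic rotations give even permutations, and $s<N-1$, so $\eta$ has only $m=0$. A half turn about the line through a vertex makes $s-1$ exchanges. There must then be another multiplet with $j\equiv s-1\pmod2$. That gives $k\ge N+2$ for odd $s$ and $k\ge N+4$ for even $s$.

Suppose $j_{\max}=s+1$. Points placed symmetrically on the $z$ axis require, in the same way, another multiplet with $j\equiv s\pmod2$, so $k\ge N+4$. A larger $j_{\max}$ gives $k\ge N+5$. In every case,

$$k\ge4\lfloor N/4\rfloor+4.\tag{20}$$

## VII. FERMIONS WITH THE LEAST NUMBER OF COMPONENTS

To finish (C), I construct a solution of Eqs.(2) and (3) with values in

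$$W=V_J\oplus V_0,\qquad J=\begin{cases}s+1&\text{if 4 divides }N,\\ s&\text{otherwise.}\end{cases}\tag{21}$$

Its dimension is $4\lfloor N/4\rfloor+4$ for even $N$ and $N+1$ for odd $N$. I first count the values that symmetry allows at each configuration. I then map all configurations into a set so small that a generic polynomial has no zero on it. A dimension count of this kind, without rotation, is used in Ref.[8].

Let $H$ be the group of rotations about the origin that permute the points of $X$, and let $\chi(R)$ be the sign of the permutation. The values allowed by Eq.(18) form the space $W_X$ on which $D(R)=\chi(R)$ for all $R\in H$. Unless the points lie on a line through the origin, $H$ is finite. Let $b$ then be the number of its orbits in $X$ that have $|H|$ points. I claim that

$$\dim W_X\ge b+1.\tag{22}$$

For trivial $H$, $b=N$ and this is clear. The other groups are cyclic, dihedral or polyhedral.

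*Cyclic of order $p$.* Here $J\ge\lfloor pb/2\rfloor$, and a generator has $\chi=(-1)^{(p-1)b}$. If that is $+1$, the values of $m$ divisible by $p$ give at least $2\lfloor b/2\rfloor+1\ge b$ vectors in $V_J$, and $V_0$ gives another. Otherwise $p$ is even and $b$ is odd, and $m=\pm p/2,\pm3p/2,\dots,\pm bp/2$ give $b+1$ vectors.

*Dihedral of order $2p$.* Let $g$ generate the rotations about the main axis, and let $h$ be a half turn about a transverse axis. Let the transverse axes carry $c$ orbits of $p$ points each. Then $J\ge pb+\lfloor pc/2\rfloor$ and $\chi(g)=(-1)^{(p-1)c}$. Each pair $\pm m\ne0$ on which $g$ acts as $\chi(g)$ contributes one vector, since $h$ interchanges its members.

If $\chi(g)=-1$, then $p$ is even, $c$ is odd, and the pairs $|m|=p/2,\dots,(2b+1)p/2$ suffice. If $\chi(g)=1$, the pairs $|m|=p,\dots,bp$ give $b$ vectors, and one more is found as follows. For $c\ge2$ use $|m|=(b+1)p$. For odd $J$ use one of the two vectors with $m=0$, on which $h$ has opposite signs. In the remaining case $c\le1$ and $J$ is even, so $N\equiv1\pmod4$. Either $c=0$ or $p$ is odd, so $h$ fixes at most two points, and by parity exactly one. It makes $(N-1)/2$ exchanges, so $\chi(h)=1$ and $V_0$ serves.

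*Polyhedral.* The character of $V_l$ is $\kappa_l(\theta)=\sin[(l+\frac12)\theta]/\sin\frac\theta2$. The order of every element of $H$ divides $|H|/2$. Comparing characters, $V_J$ is the sum of $b$ regular representations of $H$ and $V_l$, where $l=J-b|H|/2\ge0$. The regular representations give $b$ vectors, and $V_0$ gives another if $\chi=1$.

Only the octahedral group has a nontrivial $\chi$. Its multiplicity in $V_l$ is

$$\tfrac1{24}\big[2l+1+8\kappa_l(2\pi/3)-3\kappa_l(\pi)-6\kappa_l(\pi/2)\big],\tag{23}$$

which vanishes only for $l=0,1,2,4,5,8$. If $X$ has $\alpha,\beta,\gamma$ orbits of $6,8,12$ points, a quarter turn has the sign $(-1)^{\alpha+\gamma}$, so $\alpha+\gamma$ is odd. By Eq.(21), $l$ equals $3\alpha+4\beta+6\gamma$, or possibly exceeds it by one when that number is even. None of the six values can occur. This proves Eq.(22).

For points on a line through the origin, $H$ is $SO(2)$ or $O(2)$. In the first case $\dim W_X=2$. In the second a transverse half turn makes $s$ exchanges, and $J=s$ when $s$ is odd, so $\dim W_X\ge1$.

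The small set is obtained by stacking the points radially on the unit sphere. Move the center of mass to the origin, and rescale so that the second smallest of the lengths $r_i=|\mathbf r_i|$ equals one. Put $\mathbf u_i=\mathbf r_i/r_i$ for $r_i>0$, and $\delta=\min_{i\ne l}|\mathbf r_i-\mathbf r_l|/\max_ir_i$. In order of increasing $r_i$, define

$$t_i=\max\Big\{\min(r_i,1),\ \max_{l:\,0<r_l<r_i}\Big[t_l+\frac12-\frac{N|\mathbf u_i-\mathbf u_l|}{2\delta}\Big]\Big\}.\tag{24}$$

Let $\Theta(X)$ consist of the points $t_i\mathbf u_i$, with a point at the origin left there. These points are distinct, since two with the same direction have lengths differing by at least $\frac12$. The map $\Theta$ commutes with rotations and permutations.

It is also continuous. The list of terms in Eq.(24) changes only when $r_l=r_i$ or $r_l=0$, and in both cases $r_i\ge1$. In the first case $|\mathbf u_i-\mathbf u_l|\ge\delta$. Also $t_l\le N/2$, because at most $N-2$ points precede $l$, so the bracket is at most $\frac12$. In the second case the bracket is at most $r_l+\frac12$ for small $r_l$. Neither term affects the maximum near the place where it appears or disappears.

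The image $S$ of $\Theta$ is semialgebraic, so the usual rules for the dimensions of images and fibers apply [21]. By Eq.(24), a member of $S$ is determined, up to finitely many choices, by its directions, by $\delta$, and by its least length $t_0$. At most one of its points lies strictly inside the unit sphere.

Divide $S$ into pieces according to the group $H$ and its action on the labels. Up to rotation there are finitely many pieces. For finite $H$ the directions involve at most $2b$ parameters, since points in the smaller orbits lie on rotation axes. If $H$ is not cyclic, a point inside the unit sphere must be the origin, so $t_0$ is $0$ or $1$. The dimension of a piece is therefore at most $2b+1$ if $H$ is finite and not cyclic, and at most $2b+2$ if $H$ is cyclic or trivial. Likewise it is at most $2$ for $SO(2)$ and at most $1$ for $O(2)$.

The antisymmetric polynomials with values in $W$ that obey Eq.(3) form a finitely generated module over the invariant polynomials [22]. Let $\mathcal P$ be the complex span of a set of generators. At each $X$ the values of $\mathcal P$ fill $W_X$. To see that, prescribe a value in $W_X$, carry it over the orbit of $X$ under rotations and permutations, approximate it there by a polynomial, and average over the group. The attainable values are thus a dense linear subspace of $W_X$, and hence all of it.

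For $X$ in a piece with finite $H$, vanishing at $X$ imposes at least $2b+2$ real linear conditions on a member of $\mathcal P$, by Eq.(22). If $H$ is not cyclic, that exceeds the dimension of the piece. The polynomials that vanish somewhere on it then form a set of lower dimension than $\mathcal P$. If $H$ is cyclic or trivial, every zero lies on a curve of zeros obtained by rotating about the axis of $H$, or about any axis in the trivial case. That lowers the count by one and gives the same conclusion. The collinear pieces impose at least four and two conditions respectively, which again exceed their dimensions.

Some $\eta_0\in\mathcal P$ therefore has no zero on $S$. Then $\eta=\eta_0\circ\Theta$ obeys Eqs.(2) and (3), and (C) is proved. For $N=2$, the example of Berry and Robbins attains Eq.(19).

## VIII. SUMMARY

The assumption of a single component can be replaced by a much weaker one. Continuity on the unordered configurations forces $N$ spin-zero particles to be bosons whenever there are at most $\log_2N$ components, or at most $N/2$ unconstrained ones. Mixed symmetries are excluded along with fermions, and neither rotation nor the separability assumption of Ref.[1] is needed. With the law of rotation in Eq.(3), the limit is $2\lfloor N/2\rfloor$.

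The result also applies to representations $\psi=\sum_{a=1}^k\eta_ag_a$ with symmetric $g_a$ and fixed antisymmetric $\eta_a$ that are continuous away from coincidences. If every continuous antisymmetric $\psi$ is to be obtained, exactly or as a uniform limit, the $\eta_a$ can have no common zero on $F_N$. Eq.(15) then shows that no fixed number of terms serves for all $N$, in contrast to the result of Ref.[10] for the Sobolev norm. Conversely, normalizing the functions built from Eq.(17) and taking $g_a=\bar\eta_a\psi$, as in Ref.[8], gives an exact representation with $N$ complex terms.

Without rotation, the least number of components for fermions lies between $\lfloor\log_2N\rfloor+1$ and $N$, and I have not closed that gap. With rotation it is determined for even $N$ and is uncertain by one for odd $N$. Nothing is claimed for nonzero spin. Some limit on the number of components must be assumed, since the constructions above describe spin-zero fermions once enough components are allowed.
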